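\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\gr}{\overline\nabla}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Alexandrov-type theorems by reflection]{Alexandrov-type theorems for radial densities by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bai--Xia and Johne--Silini that a closed embedded $\lambda$-self-expander in Euclidean space is a round sphere centered at the origin. The proof uses one reflection and Hopf's maximum principle, and no integral formula. A refinement of the argument gives an Alexandrov-type theorem for every smooth radial log-convex density on Euclidean space, hyperbolic space and the hemisphere. This answers a question of Johne and Silini.
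\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alexandrov \cite{A}, round spheres are the only closed embedded hypersurfaces of constant mean curvature in $\R^{m+1}$. Here and below, $m\ge1$ and \emph{closed} means compact, connected and without boundary. Alexandrov compared the hypersurface with its mirror images. Reilly \cite{Re}, Ros \cite{Ro} and Montiel--Ros \cite{MR} later found proofs by integration, and this second approach led to Brendle's theorem for warped products \cite{B}.

The same question can be asked on a manifold with a density $e^{-\phi}$. The hypersurfaces that are stationary for weighted area at fixed weighted volume are those on which
\[
H_\phi=H-\inner{\gr\phi}{\nu}
\]
is constant. Here $\nu$ is the outward unit normal and $H=\operatorname{div}_\Sigma\nu$. For a radial log-convex density on $\R^{m+1}$, centered balls are stable \cite{RCBM}, and Chambers \cite{C} proved that they are isoperimetric. The basic example is the anti-Gaussian density $e^{|x|^2/4}$. Its stationary hypersurfaces solve
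\begin{equation}\label{eq:expander}
H+\tfrac12\inner{x}{\nu}=\lambda
\end{equation}
for a constant $\lambda$, and are called \emph{$\lambda$-self-expanders}. Ancari and Cheng \cite{AC} obtained rigidity results for them under curvature assumptions, and Qi \cite{Q} constructed non-round immersed spheres solving \eqref{eq:expander}.

Our purpose is to give a simpler proof of the main result of Bai and Xia \cite[Theorem~1.1]{BX}, which was found independently by Johne and Silini \cite{JS}.

\begin{theorem}\label{thm:main}
Every smooth closed embedded $\lambda$-self-expander $\Sigma^m\subset\R^{m+1}$ is a round sphere centered at the origin.
\end{theorem}

The earlier proofs combine a weighted Minkowski formula with the equality case of a weighted Heintze--Karcher inequality. In \cite{BX,JS} that inequality is obtained, following Brendle, by flowing $\Sigma$ in a conformal metric up to its cut locus. In the later paper \cite{BX2} it is obtained from a Dirichlet problem and the Reilly-type formula of Li and Xia \cite{LX}.

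We return instead to Alexandrov's method. Equation \eqref{eq:expander} is not invariant under reflection in a hyperplane $\{x_1=t\}$ with $t>0$. However, the reflection lowers $H_\phi$ by exactly $t\nu_1$, and $\nu_1>0$ on the cap that is being reflected. Hence the reflected cap cannot touch $\Sigma$ from inside, and this is the whole proof.

If the hyperplane is chosen optimally among all directions, the argument covers every log-convex density. Let $M$ be $\R^{m+1}$, $\mathbb H^{m+1}$ or the open hemisphere $\mathbb S^{m+1}_+$. Let $o\in M$ be a base point, which is the center in the last case, and put $r=\dist(o,\cdot)$.

\begin{theorem}\label{thm:convex}
Let $\phi=\phi(r)$ be a smooth function on $M$ with $\phi''\le0$. Let $\Sigma\subset M$ be a smooth closed embedded hypersurface with constant $H_\phi$. Then $\Sigma$ is a geodesic sphere, and either
\begin{enumerate}
\item its center is $o$; or
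\item it lies in a closed ball about $o$ on which $\phi$ is constant.
\end{enumerate}
\end{theorem}

In $\R^{m+1}$ and $\mathbb H^{m+1}$, Johne and Silini \cite{JS} treated weights satisfying a third-order differential inequality, which excludes for instance $\phi=-\sqrt{1+r^2}$ on $\R^{m+1}$. They conjectured that log-convexity is enough. Theorem \ref{thm:convex} confirms this, with the unavoidable alternative (2).

Bai and Xia deduce Theorem \ref{thm:main} from a statement on warped products \cite[Theorem~1.2]{BX}. Theorem \ref{thm:convex} contains that statement for the three space forms, under a weaker hypothesis on $\phi$. We do not reprove it for other warped products, nor do we reprove the Heintze--Karcher inequalities. For warped products with an inner boundary, the statement in fact needs an additional hypothesis; a counterexample is given in Appendix \ref{app}.

The reflection method and its two kinds of contact are due to Alexandrov. Its use for equations that depend monotonically on the position is familiar from Gidas--Ni--Nirenberg \cite{GNN}. The closest earlier argument known to us is that of Chow and Gulliver \cite{CG}, who reflected in all hyperplanes missing a fixed ball to show that expanding solutions of curvature flows become round; see also \cite{RS}. Lemma \ref{lem:extremal}(ii) is a form of their gradient estimate. Since $\sqrt\tau\,\Sigma$ moves with normal velocity $\lambda/\sqrt\tau-H$ when $\Sigma$ solves \eqref{eq:expander}, Theorem \ref{thm:main} can be seen as a stationary version of their principle. What we add is the sign of the change of $H_\phi$ under reflection and, for Theorem \ref{thm:convex}, the comparison of angles in Lemma \ref{lem:angles}.

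The paper is organized as follows. Section \ref{sec:2} records the maximum principle in the form we need, and Section \ref{sec:3} proves Theorem \ref{thm:main}. These two sections are independent of the rest. Section \ref{sec:4} proves Theorem \ref{thm:convex}, and Appendix \ref{app} compares it with the warped product statement of \cite{BX}.

\section{Reflections and the weighted mean curvature}\label{sec:2}

For Theorem \ref{thm:main} only the case $M=\R^{m+1}$, $o=0$ is needed. Let $\Sigma\subset M$ be closed and embedded, let $\Omega$ be the relatively compact domain it bounds, and suppose that $H_\phi=\lambda$ for the outward normal $\nu$. The choice of normal is harmless, since reversing it only changes the sign of $\lambda$.

Let $P$ be a (totally geodesic) hyperplane not containing $o$. We write $P^+$ for the open side of $P$ that does not contain $o$, and $R$ for the reflection in $P$. Note that $r\circ R<r$ on $P^+$. Since $R$ preserves $H$, the weighted mean curvature of $R\Sigma$ at $Rx$ equals
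\begin{equation}\label{eq:D}
\lambda-D(x),\qquad\text{where}\quad D:=\inner{\gr(\phi\circ R-\phi)}{\nu}.
\end{equation}

We call $P$ \emph{admissible} if $R(\Omega\cap P^+)\subset\Omega$. A \emph{contact point} of an admissible $P$ is a point $a\in\Sigma\cap\overline{P^+}$ such that $Ra\in\Sigma$ and $\nu(Ra)=dR(\nu(a))$. If $a\in P^+$, the second condition follows from the first, because $R\Omega$ then touches $\Sigma$ from inside at $Ra$. If $a\in P$, it says that $\Sigma$ is orthogonal to $P$ at $a$. In both cases $a$ lies in the closure of $\Sigma\cap P^+$.

\begin{lemma}\label{lem:hopf}
Let $a$ be a contact point of an admissible hyperplane $P$. Suppose that, for some constant $C\ge0$, we have $D(x)\ge-C\dist(Rx,\Sigma)$ for all $x\in\Sigma\cap P^+$ near $a$. Then $Rx\in\Sigma$ and $D(x)=0$ for all $x\in\Sigma\cap P^+$ near $a$.
\end{lemma}

\begin{proof}
In normal coordinates at $Ra$, write $R(\Sigma\cap P^+)$ and $\Sigma$ as graphs of functions $u_1$ and $u_2$ over their common tangent plane, with height measured along $\nu(Ra)$. The common domain is a small ball centered at $0$ if $a\in P^+$, and a half-ball if $a\in P$. By admissibility $u=u_2-u_1\ge0$, and $u$ and $du$ vanish at $0$.

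The weighted mean curvature of a graph is a quasilinear elliptic operator whose principal part is $-a^{ij}\partial_i\partial_j$ with $(a^{ij})>0$. Subtract its values on $u_1$ and $u_2$. By \eqref{eq:D} and the hypothesis, we obtain
\[
a^{ij}u_{ij}+b^iu_i-C'u\le0
\]
with bounded, uniformly elliptic coefficients and a constant $C'\ge0$. By Hopf's strong maximum principle and boundary point lemma \cite[Theorem~3.5 and Lemma~3.4]{GT}, a nonnegative solution of this inequality that is not identically zero is positive in the interior, and has nonzero gradient at any boundary zero where an interior ball touches. Hence $u\equiv0$. The two graphs coincide, so $D=0$ by \eqref{eq:D}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $|x|$ is not constant on $\Sigma$. Then at some $q\in\Sigma$ the position vector has a nonzero tangential part. Rotate the coordinates so that $e_1$ points along this part. Then $q_1>0$ and $\nu_1(q)=0$. The set
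\[
\mathcal K=\{(x,y)\in\Sigma\times\Sigma:\ x-y\in[0,\infty)e_1,\ \ \nu_1(y)\le0\}
\]
is compact and contains $(q,q)$. So $\frac12(x_1+y_1)$ attains a maximum $t>0$ on $\mathcal K$, at some pair $(a,b)$. Let $P=\{x_1=t\}$, so that $b=Ra$. Maximality has three consequences.

\smallskip
(a) \emph{$\nu_1>0$ on $\Sigma\cap P^+$.} Otherwise $\mathcal K$ would contain a pair $(x,x)$ with $x_1>t$.

(b) \emph{$P$ is admissible.} Given $z\in\Omega\cap P^+$, take the maximal open segment in $\Omega$ through $z$ parallel to $e_1$. Its endpoints form a pair $(x,y)\in\mathcal K$. Hence $y_1\le2t-x_1<2t-z_1<z_1$, so $Rz$ lies on the same segment.

(c) \emph{$a$ is a contact point.} This is clear if $a\ne b$. If $a=b$, then $\nu_1(a)\le0$. If $\nu_1(a)$ were negative, the ray from $a$ in the direction $e_1$ would enter $\Omega$ and meet $\Sigma$ again at a point $x$, and the pair $(x,a)\in\mathcal K$ would contradict maximality. So $\nu_1(a)=0$.

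\smallskip
Now $\phi=-|x|^2/4$ gives $\phi\circ R-\phi=t(x_1-t)$. By (a),
\[
D=t\nu_1>0\qquad\text{on }\Sigma\cap P^+.
\]
By (b), (c) and Lemma \ref{lem:hopf} with $C=0$, the function $D$ vanishes on $\Sigma\cap P^+$ near $a$. This is a contradiction. Thus $|x|$ is constant on $\Sigma$, and $\Sigma$ is a sphere centered at the origin.
\end{proof}

\begin{remark}
Connectedness may be dropped if $\Sigma$ is the boundary of a bounded domain and $\nu$ is the outward normal of that domain. Each component is then a centered sphere. The outermost one shows that $\lambda>0$, which forces $\nu=x/|x|$ on every component. So there is only one.
\end{remark}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:4}

Let $\kappa\in\{0,-1,1\}$ be the curvature of $M$, and let $s_\kappa(r)$ be $r$, $\sinh r$ or $\sin r$ accordingly. Put $\psi=-\phi$. Then $\psi'(0)=0$ and $\psi'$ is nondecreasing. Let $\rho$ be the signed distance to $\Sigma$, negative in $\Omega$.

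Assume that $r$ is not constant on $\Sigma$. We must show that alternative (2) holds. Define
\[
t=\sup\bigl\{\dist(o,P):\ R(\overline\Omega\cap P^+)\not\subset\Omega\bigr\}.
\]
Clearly $t\le\max_\Sigma r$. The perpendicular bisector of two points of $\Sigma$ with different values of $r$ shows that $t>0$.

\begin{lemma}\label{lem:extremal}
The number $t$ has the following properties.
\begin{enumerate}
\item[(i)] Every hyperplane at distance $t$ from $o$ is admissible.
\item[(ii)] If $v$ is a unit vector at $x\in\Sigma$ with $s_\kappa(r)\inner{\gr r}{v}>s_\kappa(t)$, then $\inner{\nu}{v}>0$.
\item[(iii)] Some hyperplane at distance $t$ from $o$ has a contact point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in\Omega\cap P^+$ and $y=Rx$. Take hyperplanes $P_k\to P$ at distance greater than $t$, with reflections $R_k$. For large $k$ we have $R_ky\in\Omega\cap P_k^+$. Hence $y=R_k(R_ky)\in\Omega$.

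(ii) If this fails, then after perturbing $v$ we may assume $\inner{\nu}{v}<0$. Let $P$ be the hyperplane through $x$ orthogonal to $v$. By the law of sines, $s_\kappa(\dist(o,P))=s_\kappa(r)\inner{\gr r}{v}$, so $\dist(o,P)>t$. For small $\varepsilon>0$ the point $\exp_x(\varepsilon v)$ lies in $\Omega\cap P^+$, while its mirror image $\exp_x(-\varepsilon v)$ is not in $\Omega$. This contradicts the definition of $t$.

(iii) Choose $P_k$ and $x_k\in\overline\Omega\cap P_k^+$ with $\dist(o,P_k)\to t$ and $R_kx_k\notin\Omega$. Along a subsequence, $P_k\to P$ and $x_k\to a\in\overline\Omega$, with $Ra\notin\Omega$. If $a\in P^+$, then (i) shows that $a$ and $Ra$ both lie on $\Sigma$. If $a\in P$, then $a\in\Sigma$. Let $e$ be the unit normal of $P$ at $a$ pointing into $P^+$. From $\rho(x_k)\le0\le\rho(R_kx_k)$ and the mean value theorem we get $\inner{\nu(a)}{e}\le0$. Strict inequality would contradict (i), by considering $\exp_a(\pm\varepsilon e)$. So $\Sigma$ is orthogonal to $P$ at $a$.
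\end{proof}

Fix $P$ as in (iii), and put $o^*=Ro$ and $r^*=r\circ R=\dist(o^*,\cdot)$. On $\Sigma\cap P^+$, let $\theta,\theta^*\in[0,\pi]$ be the angles that $\nu$ makes with $\gr r$ and $\gr r^*$. At $o^*$ we set $\theta^*=\pi$. Then \eqref{eq:D} becomes
\begin{equation}\label{eq:split}
D=\bigl(\psi'(r)-\psi'(r^*)\bigr)\cos\theta+\psi'(r^*)\bigl(\cos\theta-\cos\theta^*\bigr).
\end{equation}
On $P^+$ we have $r>t$, so (ii) with $v=\gr r$ gives $\cos\theta>0$. As $r>r^*$, the first term in \eqref{eq:split} is nonnegative. The next lemma controls the second term. Write $w(x)=\dist(Rx,\Sigma)$.

\begin{lemma}\label{lem:angles}
Let $a$ be a contact point of $P$. The following hold on $\Sigma\cap P^+$ near $a$.
\begin{enumerate}
\item[(i)] If $a\in P$, then $\cos\theta>\cos\theta^*$.
\item[(ii)] If $a\in P^+$, then $\sin\theta\le k\sin\theta^*+C\sqrt w$ for some constants $k\in(0,1)$ and $C$.
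\end{enumerate}
In both cases $D\ge-Cw$ there, for some constant $C$.
\end{lemma}

\begin{proof}
(i) Put $\delta=(r-r^*)/2>0$, and let $\gamma$ be the angle between $\gr r$ and $\gr r^*$ at $x$. Since $\dist(o,o^*)=2t$, the law of cosines for the triangle $oxo^*$ reads
\[
s_\kappa(t)^2=s_\kappa(\delta)^2+s_\kappa(r)\,s_\kappa(r^*)\sin^2(\gamma/2).
\]
As $x\to a$ we have $\delta\to0$, so $\gamma>0$ near $a$. The unit vector $v$ in the direction of $\gr r-\gr r^*$ satisfies $\inner{\gr r}{v}=\sin(\gamma/2)$. Therefore
\[
\bigl(s_\kappa(r)\inner{\gr r}{v}\bigr)^2=\frac{s_\kappa(r)}{s_\kappa(r^*)}\bigl(s_\kappa(t)^2-s_\kappa(\delta)^2\bigr).
\]
Near $a$ the quotient is at least $1+c\delta$ with $c>0$, whereas $s_\kappa(\delta)^2=O(\delta^2)$. So the right side exceeds $s_\kappa(t)^2$. Lemma \ref{lem:extremal}(ii) gives $\inner{\nu}{v}>0$, that is, $\cos\theta>\cos\theta^*$.

(ii) Let $\sigma_\tau$ be the rotation about $o$ through the angle $\tau$ in some $2$-plane of $T_oM$. Let $K$ be its Killing field, and let $K^*=R_*K$ be the corresponding field about $o^*$. At a given point of $\Sigma\cap P^+$, the maxima over all such rotations are
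\begin{equation}\label{eq:max}
\max\inner{K}{\nu}=s_\kappa(r)\sin\theta,\qquad
\max\inner{K^*}{\nu}=s_\kappa(r^*)\sin\theta^*.
\end{equation}
The hyperplanes $\sigma_\tau P$ are at distance $t$ from $o$, hence admissible. Thus
\[
G(x,\tau):=\rho(\sigma_\tau R\sigma_{-\tau}x)\le0
\]
near $(a,0)$ in $\Sigma\times\R$. By Taylor's formula, a smooth nonpositive function satisfies $|dG|\le C\sqrt{-G}$ on a smaller neighborhood. The constants are uniform, because the $2$-planes form a compact set.

At $\tau=0$ we have $G=-w$. In terms of the unit vector $n=\gr(\rho\circ R)$, the gradient of $G$ in $x$ is the tangential part $n^\top$, and $\partial_\tau G=\inner{n}{K^*-K}$. Since $n(a)=\nu(a)$, the bound on $n^\top$ gives $|n-\nu|\le C\sqrt w$. The bound on $\partial_\tau G$ then gives $|\inner{\nu}{K-K^*}|\le C\sqrt w$. By \eqref{eq:max},
\[
s_\kappa(r)\sin\theta\le s_\kappa(r^*)\sin\theta^*+C\sqrt w.
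\]
This proves (ii), since $s_\kappa(r^*)<s_\kappa(r)$ at $a$.

It remains to bound $D$. In case (i), $D\ge0$ by \eqref{eq:split}. In case (ii), the Cauchy--Schwarz inequality gives $\sin^2\theta\le\sin^2\theta^*+C^2w/(1-k^2)$. As $\cos\theta$ has a positive lower bound near $a$, it follows that $\cos\theta^*\le\cos\theta+C'w$. Now apply \eqref{eq:split} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By Lemmas \ref{lem:angles} and \ref{lem:hopf}, the set $\{x\in\Sigma\cap P^+:Rx\in\Sigma\}$ is nonempty and open, and $D=0$ on it. It is also closed in $\Sigma\cap P^+$, so it contains a component $\Gamma$ of $\Sigma\cap P^+$.

On $\Gamma$ we have $w=0$. Lemma \ref{lem:angles}(ii) therefore gives $\cos\theta>\cos\theta^*$, except where $\theta=\theta^*=0$. The exceptional points are isolated, because there $\Sigma$ meets the geodesic through $o$ and $o^*$ orthogonally. At all other points of $\Gamma$, \eqref{eq:split} and $D=0$ force $\psi'(r)=\psi'(r^*)=0$. By continuity, $\psi'(r)=0$ on the closed set $\Sigma'=\overline\Gamma\cup R\overline\Gamma\subset\Sigma$.

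The set $\Sigma'$ is also open in $\Sigma$. This is clear away from $P$. A point of $\overline\Gamma\cap P$ is a contact point by continuity, so near it $\Sigma$ is a graph over a ball which $P$ cuts into two halves. One half of the graph lies in $\Gamma$, and its mirror image, being contained in $\Sigma$, is the other half. Since $\Sigma$ is connected, $\Sigma'=\Sigma$.

As $\psi'$ is nondecreasing, $\phi$ is constant on the ball $\{r\le\max_\Sigma r\}$. Hence $H$ is constant on $\Sigma$. By the classical Alexandrov theorem, a closed embedded hypersurface of constant mean curvature in $\R^{m+1}$, $\mathbb H^{m+1}$ or $\mathbb S^{m+1}_+$ is a geodesic sphere \cite{A,MR}. Thus (2) holds.
\end{proof}

\appendix

\section{Comparison with the warped product statement}\label{app}

Bai and Xia consider $N^m\times[0,\bar r)$ with the metric $dr^2+h(r)^2g_N$, where $N$ is closed and $\operatorname{Ric}_N\ge(m-1)\kappa_Ng_N$. (Their warping function is called $\lambda$.) Either $r=0$ is a smooth pole, or $h(0)>0$. With $V=mh'-\phi'h$, they assume $h'>0$, $\phi'\le0$ and
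\[
\mathcal C:=V''+\Bigl((m-1)\frac{h'}{h}-\phi'\Bigr)V'
+\frac{(m-1)(\kappa_N-h'^2)-hh''}{h^2}\,V+2\phi'\frac{h'}{h}V\ge0.
\]
Under these assumptions, \cite[Theorem~1.2]{BX} asserts that a closed embedded hypersurface with constant $H_\phi$ is a slice $\{r=r_0\}$, or is totally umbilical and lies where $\phi$ is constant.

\subsection{Space forms}
Take $h=s_\kappa$, $\kappa_N=1$ and $\psi=-\phi$. Using $h''=-\kappa h$ and $h'^2+\kappa h^2=1$, one finds
\[
\mathcal C=h^{-m}e^{-\psi}\bigl(h^{m+1}e^{\psi}\psi''\bigr)'-\frac{\psi'}{h}\,(1+h'V).
\]
If $\psi'\ge0$ and $\mathcal C\ge0$, then $h^{m+1}e^\psi\psi''$ is nondecreasing. It vanishes at $r=0$, so $\psi''\ge0$. Thus Theorem \ref{thm:convex} applies to every weight allowed in \cite{BX} on the three space forms.

\subsection{A counterexample with an inner boundary}
Let $m\ge2$, $\phi=0$, $z=1+r$ and $h=z^{1/m}$. Let $N=(\R/\ell\mathbb Z)\times\mathbb T^{m-1}$ be a flat torus, with $\ell$ chosen below, and let $\kappa_N=0$. Then $h(0)>0$, $h'>0$ and $\mathcal C=\frac{m-1}{m}z^{1/m-3}>0$, so all the assumptions above hold.

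The right side of
\[
(f')^2=f^{2/m}\Bigl(\frac{25f^2}{(f^2+6)^2}-1\Bigr)
\]
is positive for $2<f<3$ and has simple zeros at $2$ and $3$. So this equation has a smooth periodic solution $f(s)$ with range $[2,3]$. Let $\ell$ be its period, and let $\Sigma=\{z=f(s)\}$, where $s$ is the coordinate on $\R/\ell\mathbb Z$. The upward normal of $\Sigma$ satisfies
\[
\inner{\nu}{\partial_z}=\bigl(1+f^{-2/m}(f')^2\bigr)^{-1/2}=\frac{z^2+6}{5z}.
\]
Where $f'\neq0$, extend $\nu$ to a unit vector field independent of $s$. The volume element is $z\,dz\,d\mathrm{vol}_N$, so
\[
H=\operatorname{div}\nu=\frac1z\,\partial_z\Bigl(\frac{z^2+6}{5}\Bigr)=\frac25.
\]
By continuity this holds on all of $\Sigma$. At $z=2$, the principal curvatures in the directions of $\mathbb T^{m-1}$ equal $h'/h=\frac1{2m}$, which differs from $H/m$. Thus $\Sigma$ is closed, embedded and of constant mean curvature, but is neither a slice nor totally umbilical.

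The case $h(0)>0$ of \cite[Theorem~1.2]{BX} therefore needs a further condition at the inner boundary. Brendle's theorem \cite{B} is not affected, since in that case it assumes $h'(0)=0$ and $h''(0)>0$.

\end{document}
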